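\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\C {{\mathcal C}}
\def\H {{\mathcal H}}
\def\M {{\mathcal M}}
\def\B {{\mathcal B}}
\def\E {{\mathsf{E}}}
\def\NN {{\mathsf{N}}}
\def\DD {{\mathsf{D}}}
\def\QQ {{\mathsf{Q}}}
\def\RR {{\mathsf{R}}}
\def\P {{\mathsf{P}}}
\def\R {\mathbb{R}}
\def\Re {\mathfrak{Re\,}}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\ddt{\frac{\d}{\d t}}
\def\i{{\rm i}}
\def\eps{\varepsilon}
\def \l {\langle}
\def \r {\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[MGT equation with destabilizing memory]
{Global attractors for the MGT equation\\ with destabilizing memory of type II}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
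We study the semilinear Moore-Gibson-Thompson equation
$$
\partial_{ttt} u + \alpha \partial_{tt} u + \beta A \partial_t u + \gamma Au-\int_0^\infty g(s) A \partial_t u(t-s)\d s+f(\partial_t u)=0
$$
where $A$ is the Dirichlet Laplacian on a bounded domain of $\R^3$, the constants $\alpha,\beta,\gamma>0$ are arbitrary,
and $f(s)\sim|s|^{p-1}s$ at infinity, with $1<p\leq3$. If $f=0$, a kernel of mass $\varrho<\beta$ is known to be able to
make the energy grow exponentially. We prove that the nonlinearity arrests this growth, for data of any size:
there is a global attractor of finite fractal dimension whenever $\varrho<\beta$ and $g(0)>\gamma-\alpha\beta+\Theta$,
where $\Theta\geq0$ depends on $g$ only through $\varrho$.
In an explicit range of parameters $\Theta=0$, and then the threshold for $g(0)$ is sharp.
For concentrated kernels the threshold $\varrho=\beta$ is sharp, and the dimension of the attractor can be arbitrarily large.
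\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\Omega\subset\R^3$ be a smooth bounded domain, and let $A=-\Delta$ be the Dirichlet Laplacian on $H=L^2(\Omega)$.
Given $\alpha,\beta,\gamma>0$, we study the semilinear Moore-Gibson-Thompson (MGT) equation with memory of type II
\begin{equation}
\label{MGT}
\partial_{ttt} u + \alpha \partial_{tt} u + \beta A \partial_t u + \gamma Au-\int_0^\infty g(s) A \partial_t u(t-s)\d s+f(\partial_t u)=0.
\end{equation}
The past values of $\partial_t u$ are part of the data. When they vanish, the memory term is the usual Volterra integral on $[0,t]$.
The kernel $g:[0,\infty)\to[0,\infty)$ is nonincreasing and absolutely continuous, with
$\int_0^\infty \e^{\nu s}g(s)\d s<\infty$ for some $\nu>0$. Its mass is
$$\varrho=\int_0^\infty g(s)\d s.$$
The nonlinearity $f\in\C^1(\R)$ vanishes at zero and, for some $p\in(1,3]$, satisfies
\begin{equation}
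\label{F}
|f'(s)|\leq C(1+s^2),\qquad \lim_{|s|\to\infty}\frac{f(s)}{|s|^{p-1}s}=1.
\end{equation}
Any positive limit reduces to $1$ by rescaling $u$. The model case is a cubic polynomial.

For $g=f=0$ we have the MGT equation of acoustics. It is exponentially stable in the {\it subcritical} case
$\gamma<\alpha\beta$, loses stability in the {\it critical} case $\gamma=\alpha\beta$, and has exponentially growing solutions in the
{\it supercritical} case $\gamma>\alpha\beta$ (see \cite{KLM,MMT}).
The memory term accounts for molecular relaxation, and one might expect it to add dissipation.
Dell'Oro, Lasiecka and Pata \cite{DLP2} showed that it can do the opposite.
Let $f=0$, $\gamma\leq\alpha\beta$ and
\begin{equation}
\label{BAD}
g(s)=\varrho\delta\e^{-\delta s},\qquad \beta-\frac\gamma\alpha<\varrho<\beta,\qquad \delta\text{ large}.
\end{equation}
Then some solutions grow exponentially, although the standard restriction $\varrho<\beta$ is in force.

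A growing solution eventually leaves the range of validity of a linear model. So this result leads to a nonlinear question:
does the memory drive the energy to infinity, or does it only replace the state of rest by a nontrivial bounded dynamics?
We answer in terms of the three numbers
$$b=\beta-\varrho,\qquad \omega=g(0)+\alpha\beta-\gamma,\qquad \kappa=\gamma-\alpha b.$$

\begin{itemize}
\item If $\varrho<\beta$ and $\omega>\Theta$, for a certain $\Theta=\Theta(\alpha,\beta,\gamma,\varrho,p)\geq0$,
then \eqref{MGT} has a global attractor of finite fractal dimension (Theorems \ref{DISS} and \ref{ATTR}).
This covers the kernels \eqref{BAD}, as well as arbitrarily supercritical equations.

\item One can take $\Theta=0$ if $p=3$ and $\gamma<9\alpha(\beta-\varrho)$, or if $p$ is close enough to $1$.
On the other hand, there is no bounded absorbing set if $\varrho<\beta$ and $\omega<0$ (Theorem \ref{NO}).

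\item For the kernels $\delta g(\delta s)$ with $\delta$ large, the attractor exists if $\varrho<\beta$ and does not exist if $\varrho>\beta$.
If $\beta-\gamma/\alpha<\varrho<\beta$ and $f'(0)=0$, its dimension is at least of order $\delta^{3/2}$ (Theorem \ref{CONC}).
\end{itemize}

Thus, for concentrated kernels, the restriction $\varrho<\beta$ is too weak for the linear equation,
but is the right one for the nonlinear equation.

The mechanism is not a nonlinear friction. In the variable $v=\partial_t u$, equation \eqref{MGT} is a wave equation in which $f(v)$ is a
conservative restoring force. We split $v$ into its average $\bar v$ over short time intervals and the remainder $\tilde v$.
The energy balance then takes the approximate form
$$\ddt(\text{energy})\approx\kappa\|\nabla\bar v\|^2-\omega\|\nabla\tilde v\|^2-\alpha\|v\|_{L^{p+1}}^{p+1}.$$
So $\kappa$ measures the antidamping of slow motions, and $\omega$ the damping of fast ones.
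Large solutions are expected to oscillate fast. The difficulty is that fast oscillations create a mean force
$\overline{f(v)}$, which feeds the slow part, and $\|\nabla\bar v\|^2$ is of the same order as the energy.
We control this feedback with a multiplier that depends nonlinearly on the whole profile of $v$ on each time interval.

\subsection*{Comparison with the previous literature}
For the linear equation with memory of type II, exponential decay was proved in \cite{LW} in the subcritical case, for kernels of small mass.
The critical case was discussed in \cite{DLP1}, and the instability \eqref{BAD} was found in \cite{DLP2}.
A linear way of stabilizing the supercritical equation, by coupling with a heat equation, is studied in \cite{CLP}.

The closest nonlinear result is due to Caixeta, Lasiecka and Domingos Cavalcanti \cite{CLC}, who constructed a
finite-dimensional global attractor for a semilinear MGT equation without memory, in the subcritical case.
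The form of our nonlinearity is suggested by that paper, although we do not include a source depending on $u$.
There the linear part is exponentially stable. We know of no earlier global attractor for an MGT equation with an unstable linear part.
The Westervelt nonlinearity $\partial_{tt}(u^2)$ is not covered here, and behaves differently: large solutions can blow up in finite time \cite{NW}.

Some ideas come from elsewhere. That a superlinear restoring force can help dissipation, by speeding up oscillations,
is exploited in \cite{CLSZ} for wave equations with a sign-changing coefficient in front of $\partial_t u$.
Testing a monotone nonlinearity against a time-filtered unknown is the idea behind the linear multipliers of Zames and Falb \cite{ZF}.
To pass from an absorbing set to the attractor, we follow the quasi-stability method of Chueshov and Lasiecka \cite{CL}.

We leave open whether $\Theta=0$ is always admissible, and we do not treat the borderline cases $\omega=0$ and $\varrho=\beta$.

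\subsection*{Notation}
We write $\l\cdot,\cdot\r$ and $\|\cdot\|$ for the product and the norm of $H$. The space $H^1=H_0^1(\Omega)$ has product
$\l u,v\r_1=\l\nabla u,\nabla v\r$ and norm $\|\cdot\|_1$, and its dual $H^{-1}$ has norm $\|\cdot\|_{-1}$.
The eigenvalues of $A$ are $\lambda_j$, with orthonormal eigenvectors $e_j$. We set
$$q=p+1,\qquad q'=q/p,\qquad f_0(s)=|s|^{p-1}s,\qquad F(s)=\int_0^s f,\qquad \mu=-g'\geq0.$$
Note that $q'<2<q\leq4$, that $\frac1{2q}|s|^q-C\leq F(s)\leq C(1+|s|^q)$, and that $f:H^1\to H$ is Lipschitz on bounded sets.
Moreover, $\int_0^\infty\e^{\nu s}\mu(s)\d s<\infty$ and $g(s)\leq C\e^{-\nu s}$.
A hat denotes the Laplace transform, and
$$N(z)=\beta+\frac\gamma z-\hat g(z).$$
As in \cite{DAF}, we include the past history in the state. The phase space is
$$\H=H^1\times H^1\times H\times\M,\qquad \M=L^2(\R^+,\e^{-2\nu s}\d s;H^1).$$

\section{Well-Posedness}

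\noindent
Given $U_0=(u_0,v_0,w_0,\eta_0)\in\H$, we set $v(t)=\partial_t u(t)$ for $t\geq0$ and $v(-s)=\eta_0(s)$ for $s>0$.
The state and its energy are
$$U(t)=(u(t),v(t),\partial_t v(t),\eta^t),\qquad \E(t)=\|U(t)\|_\H^2+\|v(t)\|_{L^q}^q,$$
where $\eta^t(s)=v(t-s)$. By a solution we mean a continuous $\H$-valued function of this form such that \eqref{MGT} holds in $H^{-1}$.

\begin{theorem}
\label{WP}
Whatever the value of $\varrho$, every $U_0\in\H$ gives rise to a unique global solution $U(t)=S(t)U_0$.
For every $T>0$, the maps $S(t)$ are Lipschitz on bounded sets, uniformly for $t\in[0,T]$, and
\begin{equation}
\label{LOC}
\E(t)\leq C_T(1+\E(0)),\quad\forall t\in[0,T].
\end{equation}
\end{theorem}

By uniqueness, $S(t)$ is a semigroup. Before the proof, we collect some identities. For $h=g$ or $h=\mu$, write
$$(h\star v)(t)=\int_0^\infty h(s)v(t-s)\d s=(h*v)(t)+\xi_h(t),$$
where $*$ is the convolution on $[0,t]$, and $\xi_h(t)=\int_t^\infty h(s)\eta_0(s-t)\d s$.
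The Minkowski and Cauchy-Schwarz inequalities give
\begin{equation}
\label{XI}
\|\xi_h\|_{L^2(\R^+;H^1)}+\sup_{t\geq0}\|\xi_g(t)\|_1\leq C\|\eta_0\|_\M.
\end{equation}
Equation \eqref{MGT} is the case $\varphi=f(v)$ of
\begin{equation}
\label{LIN}
\partial_{tt}v+\alpha\partial_t v+A\sigma+\varphi=0,\qquad \sigma=\beta v+m,\qquad m=\gamma u-g\star v,
\end{equation}
which we shall also use with a general $\varphi\in\C([0,T],H)$. Since
\begin{equation}
\label{MT}
\partial_t m=(\gamma-g(0))v+\mu\star v\in L^2(0,T;H^1),
\end{equation}
the pair $(\sigma,w)$, with $w=\partial_t v$, solves the wave system
\begin{equation}
\label{WAVE}
\partial_t\sigma-\beta w=\partial_t m,\qquad \partial_t w+A\sigma=-\alpha\partial_t v-\varphi,
\end{equation}
whose right-hand side belongs to $L^2(0,T;H^1\times H)$. Hence
\begin{equation}
\label{EN}
\frac12\ddt\Big[\frac1\beta\|\sigma\|_1^2+\|\partial_t v\|^2\Big]
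=\frac1\beta\l\partial_t m,\sigma\r_1-\alpha\|\partial_t v\|^2-\l\varphi,\partial_t v\r.
\end{equation}
Testing \eqref{LIN} with $v$, we also get
\begin{equation}
\label{VIR}
\ddt\Big[\l\partial_t v,v\r+\frac\alpha2\|v\|^2+\frac\gamma2\|u\|_1^2\Big]+\l\beta v-g\star v,v\r_1+\l\varphi,v\r=\|\partial_t v\|^2.
\end{equation}
Finally, the definition of $\eta^t$ gives
\begin{equation}
\label{HIS}
\ddt\|\eta^t\|_\M^2+2\nu\|\eta^t\|_\M^2=\|v\|_1^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{WP}]
Given $(v,w)\in\C([0,T],H^1\times H)$, define $u=u_0+\int_0^t v$, and $m$ as in \eqref{LIN}.
Let $(\sigma,w^*)$ solve the wave system \eqref{WAVE} with right-hand side $(\partial_t m,-\alpha w-f(v))$ and datum $(\beta v_0+m(0),w_0)$.
By \eqref{XI} and \eqref{MT}, the map $(v,w)\mapsto((\sigma-m)/\beta,w^*)$ is a contraction on a ball, if $T$ is small in terms of $\|U_0\|_\H$.
Its fixed point satisfies $\partial_t v=w$, and is the unique local solution.

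For a large constant $C$, the functional
$$\Phi=\frac1{2\beta}\|\sigma\|_1^2+\frac12\|\partial_t v\|^2+\|m\|_1^2+\int_\Omega F(v)\d x+C$$
controls $\|v\|_1^2+\|\partial_t v\|^2+\|v\|_{L^q}^q$. By \eqref{EN} we have $\ddt\Phi\leq C\Phi+\|\partial_t m\|_1^2$, and by \eqref{MT}
$$\int_0^t\|\partial_t m\|_1^2\leq C\int_0^t\Phi+C\|\eta_0\|_\M^2.$$
The Gronwall lemma, together with $\partial_t u=v$ and \eqref{HIS}, gives \eqref{LOC}, hence global existence.
The same argument applied to the difference of two solutions, for which $\|\varphi\|\leq C\|v\|_1$, gives the Lipschitz estimate.
\end{proof}

\section{Slow and Fast Components}
\label{SF}

\noindent
In this section $\varrho<\beta$, and $U$ solves \eqref{LIN} on $[0,T]$, with $T\geq1$ and an arbitrary $\varphi\in\C([0,T],H)$.
The product and the norm of $L^2(0,T;H^1)$ are denoted by $(\cdot,\cdot)_T$ and $|\cdot|_T$.

Let $\tau\in(0,\frac12]$ and $J=\lfloor T/2\tau\rfloor$. Put $t_0=0$ and $t_J=T$. For $0<i<J$, let $t_i$ be a minimum point of
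$\|\partial_t v\|$ on $[(2i-1)\tau,2i\tau]$. The intervals $I_i=(t_{i-1},t_i)$ satisfy
\begin{equation}
\label{PART}
\tau\leq|I_i|\leq5\tau,\qquad \tau\sum_{0<i<J}\|\partial_t v(t_i)\|^2\leq\int_0^T\|\partial_t v\|^2.
\end{equation}
For a function $\phi$ of time, $\bar\phi$ is the step function equal on each $I_i$ to the mean of $\phi$ over $I_i$, and $\tilde\phi=\phi-\bar\phi$.
The map $\phi\mapsto\bar\phi$ is an orthogonal projection. We set
$$X=|\bar v|_T^2,\qquad Y=|\tilde v|_T^2,$$
so that $X+Y=|v|_T^2$, and
\begin{align*}
\NN&=\|U(T)\|_\H^2+X+Y+\int_0^T\|\partial_t v\|^2,\\
\DD&=\|u(T)\|_1^2+\|v(T)\|_1^2+\|\partial_t v(T)+\alpha v(T)\|^2+X+Y.
\end{align*}
Below, $C$ is a constant independent of $\tau$, whereas $C_\tau$ may depend on $\tau$, and $o(1)\to0$ as $\tau\to0$.
None of them depends on $T$, $U$ or $\varphi$. We write
$$P\preceq Q\qquad\text{if}\qquad P\leq Q+o(1)\NN+C_\tau\|U(0)\|_\H^2.$$
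Integrating \eqref{VIR} and \eqref{HIS}, we see that
\begin{equation}
\label{KIN}
\NN\leq C\big(\DD+\|U(0)\|_\H^2\big)+\int_0^T\l\varphi,v\r.
\end{equation}

Convolutions are almost blind to the fast component. Precisely, for each fixed $h\in L^1(\R^+)$,
\begin{equation}
\label{BLIND}
|\widetilde{h*v}|_T+|h*\tilde v|_T+\|(g*\tilde v)(T)\|_1\leq o(1)|v|_T.
\end{equation}
Indeed, if $h\in\C_c^\infty(\R^+)$, the Poincar\'e inequality on each $I_i$ bounds the first term by $5\tau\|h'\|_{L^1}|v|_T$.
The same bound holds for the second term, by duality. Likewise, $\|(h*\tilde v)(T)\|_1\leq5\tau\|h'\|_{L^2}|v|_T$.
Then \eqref{BLIND} follows by approximating $h$ in $L^1$ and $g$ in $L^2$.

The first lemma is the energy balance announced in the Introduction.

\begin{lemma}
\label{BAL}
Setting
$$\QQ=\frac12\|\partial_t v+\alpha v\|^2+\frac b2\|v\|_1^2+\gamma\l u,v\r_1+\frac{\alpha\gamma}2\|u\|_1^2,$$
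we have
$$\QQ(T)+\omega Y+\int_0^T\l\varphi,\partial_t v+\alpha v\r\preceq\kappa X.$$
\end{lemma}

\begin{proof}
Subtract $\frac1{2\beta}\ddt\|m\|_1^2$ from \eqref{EN}, use \eqref{MT}, and add $\alpha$ times \eqref{VIR}. With $k=\mu+\alpha g\geq0$, the result is
\begin{equation}
\label{ID}
\ddt\Big[\QQ+\frac\varrho2\|v\|_1^2-\l g\star v,v\r_1\Big]+\omega\|v\|_1^2+\l\varphi,\partial_t v+\alpha v\r=\l k\star v,v\r_1.
\end{equation}
Observe that $\int_0^\infty k=\omega+\kappa$ and $\int_s^\infty k\geq g(s)$. Let
$$G=\frac12\int_0^Tg(T-s)\|\bar v(s)\|_1^2\d s.$$
By \eqref{XI} and \eqref{BLIND},
\begin{align*}
(k\star v,v)_T\preceq(k*\bar v,\bar v)_T
&\leq\frac12\int_0^T\!\!\int_0^tk(t-s)\big[\|\bar v(t)\|_1^2+\|\bar v(s)\|_1^2\big]\d s\,\d t\\
&\leq(\omega+\kappa)X-G,
\end{align*}
and
$$\l(g\star v)(T),v(T)\r_1\preceq\l(g*\bar v)(T),v(T)\r_1\leq\frac\varrho2\|v(T)\|_1^2+G.$$
We integrate \eqref{ID} on $[0,T]$ and insert these two bounds. The terms $G$ cancel, and the claim follows.
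\end{proof}

The second lemma says that the slow component solves an equation without inertia, up to a term of lower order.
Let $u^+$ be the step function equal to $u(t_i)$ on $I_i$, so that $|u-u^+|_T\leq5\tau|v|_T$.

\begin{lemma}
\label{SLOWL}
There are step functions $n$ and $\ell$, with values in $H^1$ and $H$ respectively, such that
\begin{equation}
\label{SLOW}
A(\gamma u^++n)+\bar\varphi+\ell=0
\end{equation}
and
\begin{equation}
\label{NL}
bX\preceq(n,\bar v)_T,\qquad |n|_T^2\preceq8\beta^2X,\qquad \int_0^T\|\ell\|^2\leq C_\tau\big(\NN+\|U(0)\|_\H^2\big).
\end{equation}
As a consequence,
\begin{equation}
\label{SLOW1}
\frac\gamma2\|u(T)\|_1^2+bX+\int_0^T\l\bar\varphi,\bar v\r\preceq C_\tau\int_0^T\|v\|^2,
\end{equation}
and
\begin{equation}
\label{UU}
\|u(t)\|_1\leq\rho(t)+\frac1\gamma\|\bar\varphi(t)\|_{-1},\qquad\text{where}\quad\int_0^T\rho^2\leq C_\tau\big(\NN+\|U(0)\|_\H^2\big).
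\end{equation}
\end{lemma}

\begin{proof}
Averaging \eqref{LIN} over $I_i$ gives \eqref{SLOW}, with
$$\ell=\frac{\partial_t v(t_i)-\partial_t v(t_{i-1})}{|I_i|}+\alpha\overline{\partial_t v},\qquad n=\beta\bar v-\overline{g*\bar v}+\bar e,$$
where $e=\gamma(u-u^+)-g*\tilde v-\xi_g$.
The bound on $\ell$ follows from \eqref{PART}. By \eqref{XI} and \eqref{BLIND}, we have $|e|_T\leq o(1)|v|_T+C\|U(0)\|_\H$.
Since $|g*\bar v|_T\leq\varrho|\bar v|_T$, the bounds on $n$ follow.

To get \eqref{SLOW1}, we test \eqref{SLOW} with $\bar v$, apply the Young inequality to the term containing $\ell$, and note that
$$(u^+,\bar v)_T=\sum_i\l u(t_i),u(t_i)-u(t_{i-1})\r_1\geq\frac12\|u(T)\|_1^2-\frac12\|u(0)\|_1^2.$$
Finally, \eqref{UU} holds with $\rho=\|u-u^+\|_1+\gamma^{-1}(\|n\|_1+\|\ell\|_{-1})$.
\end{proof}

\section{Dissipativity}

\noindent
We now come to the main result. Define
$$c_3=\frac18,\qquad c_p=\min\{1,p-1\}\quad\text{if }1<p<3.$$

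\begin{theorem}
\label{DISS}
Let $\varrho<\beta$. There is a constant $\Theta\geq0$, depending only on $\alpha,\beta,\gamma,\varrho,p$,
and equal to zero when $c_p\kappa<\alpha b$, with the following property. If
$$g(0)>\gamma-\alpha\beta+\Theta,$$
then there is $R>0$ such that every solution to \eqref{MGT} satisfies
$$\sup_{t\geq0}\E(t)\leq R(1+\E(0))\qquad\text{and}\qquad \E(t)\leq R,\quad\forall t>1+\E(0).$$
\end{theorem}

\begin{remark}
For $p=3$, the condition $c_p\kappa<\alpha b$ reads $\gamma<9\alpha(\beta-\varrho)$.
In particular, if $p=3$ and $\gamma\leq\alpha\beta$, the theorem applies to {\it every} kernel with $0<\varrho<\frac89\beta$.
For comparison, in the critical case the linear instability \eqref{BAD} occurs for arbitrarily small masses.
\end{remark}

The proof requires a lower bound for the work of the mean force $\overline{f_0(v)}$.
In the next two lemmas, a bar denotes the mean over a fixed bounded interval $I$. The first lemma gives the case $\Theta=0$.

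\begin{lemma}
\label{CP}
For every $\phi\in L^q(I)$ we have $\bar\phi\,\overline{f_0(\phi)}\geq-c_p\overline{|\phi|^q}$.
\end{lemma}

\begin{proof}
With the constant $1$, this is the H\"older inequality. In the remaining cases we may assume $\bar\phi=1$, and it suffices to average the inequality
$$f_0(s)+c_p|s|^q\geq\lambda(s-1),\quad\forall s\in\R,$$
for a suitable $\lambda$. If $p=3$, it holds with $\lambda=8$, since
$$8s^3+s^4=(s^2+4s-8)^2+64(s-1).$$
If $p\leq2$, it holds with $\lambda=1$. This is clear for $s\geq-1$. For $s<-1$, concavity gives $|s|^{p-1}\leq1+(p-1)|s|$, whence
$|s|^p\leq|s|+(p-1)|s|^q$.
\end{proof}

The second lemma replaces $c_p$ by an arbitrarily small constant, at the price of correcting the multiplier $\bar v$.
The parameter $y$ will account for the force $\gamma Au$.

\begin{lemma}
\label{KEY}
For every $\eps\in(0,1)$ there is $K=K(\eps,p)\geq1$ with the following property.
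Given $v\in L^q(I;H^1)$ and $y\in H^1$, and setting $\varsigma^2=\overline{\|\tilde v\|_1^2}$, there exists $\chi\in H^1$ such that
\begin{equation}
\label{K1}
\|\chi\|_1\leq K(\varsigma+\|y\|_1),\qquad -\l y,\chi\r_1\leq K\varsigma\|y\|_1.
\end{equation}
Moreover, with $c=c(p)$, almost everywhere in $\Omega$,
\begin{align}
\label{K2}
|\bar v-\chi|^q&\leq c\big(\overline{|v|^q}+|y|^q\big),\\
\label{K3}
\big(\overline{f_0(v)}-f_0(y)\big)(\bar v-\chi)&\geq-c\eps\big(\overline{|v|^q}+|y|^q\big).
\end{align}
\end{lemma}

\begin{proof}
Write $[\phi]_s=(\overline{|\phi|^s})^{1/s}$. For pairs $a=(\phi,r)$ and $a'=(\phi',r')$ in $L^2(I)\times\R$, put
$$[a]=[\phi]_q+|r|,\qquad D(a,a')=[\phi-\phi']_2+(r-r')_+.$$
The function $D$ is not symmetric, but it satisfies the triangle inequality.

For $a\in L^q(I)\times\R$, let $W_0=W_0(a)$ be the unique real solution to
$$\overline{f_0(W_0+\phi)}=f_0(r).$$
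Recall that $f_0(s)-f_0(s')\geq2^{1-p}(s-s')^p$ for $s\geq s'$. This gives $|W_0|\leq2[a]$.
If $W_0>W_0'=W_0(a')$, it also gives
\begin{align*}
2^{1-p}(W_0-W_0')^p&\leq\overline{f_0(W_0+\phi)-f_0(W_0'+\phi)}\\
&=f_0(r)-f_0(r')+\overline{f_0(W_0'+\phi')-f_0(W_0'+\phi)}\\
&\leq c\,([a]+[a'])^{p-1}D(a,a'),
\end{align*}
where the last step uses $2(p-1)\leq q$. By the Young inequality, there is $K=K(\eps,p)\geq1$ such that
\begin{equation}
\label{W0}
W_0(a)-W_0(a')\leq\eps([a]+[a'])+KD(a,a'),\quad\forall a,a'\in L^q(I)\times\R.
\end{equation}
Following McShane's extension formula \cite{MCS}, define on $L^2(I)\times\R$
$$W(a)=\inf_{a'\in L^q(I)\times\R}\big\{W_0(a')+\eps[a']+KD(a,a')\big\}.$$
By \eqref{W0} and the triangle inequality, $W$ is finite everywhere, and
\begin{equation}
\label{W}
|W(a)-W_0(a)|\leq\eps[a],\qquad W(a)-W(a')\leq KD(a,a').
\end{equation}
The first bound holds on $L^q(I)\times\R$, and shows that $W(0)=0$. The second holds on $L^2(I)\times\R$. We set
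$$\chi(x)=W\big(\tilde v(\cdot,x),y(x)\big).$$

Since $v=\bar v+\tilde v$ and $f_0$ is increasing,
$$\big(\overline{f_0(v)}-f_0(y)\big)\big(\bar v-W_0(\tilde v,y)\big)\geq0.$$
Together with $|W_0(a)|\leq2[a]$ and the first bound in \eqref{W}, this proves \eqref{K2} and \eqref{K3}.

To prove \eqref{K1}, suppose first that $\tilde v$ and $y$ are replaced by functions in $\C_c^\infty(I\times\Omega)$ and $\C_c^\infty(\Omega)$.
Then $\chi$ is Lipschitz with compact support. Applying the second bound in \eqref{W} to difference quotients, in both orders, we get almost everywhere
$$-K\big([\partial_j\tilde v]_2+(\partial_jy)_-\big)\leq\partial_j\chi\leq K\big([\partial_j\tilde v]_2+(\partial_jy)_+\big).$$
Hence $|\partial_j\chi|\leq K([\partial_j\tilde v]_2+|\partial_jy|)$ and $-\partial_jy\,\partial_j\chi\leq K[\partial_j\tilde v]_2|\partial_jy|$, which imply \eqref{K1}.
In general, approximate $(\tilde v,y)$ by such functions in $L^2(I;H^1)\times H^1$.
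The corresponding functions $\chi$ converge in $H$ and are bounded in $H^1$. So they converge weakly in $H^1$, and \eqref{K1} passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DISS}]
Let $T\geq1$. We use Section \ref{SF} with $\varphi=f(v)$, and set
$$Z=\int_0^T\|v\|_{L^q}^q,\qquad \RR=\NN+Z+\|v(T)\|_{L^q}^q.$$
Within this proof, $P\preceq Q$ has the weaker meaning
$$P\leq Q+o(1)\RR+C_\tau(T+\E(0)).$$
All the other parameters will be fixed before $\tau$. By \eqref{F},
\begin{equation}
\label{FF0}
|f(s)-f_0(s)|\leq\tau|s|^p+C_\tau.
\end{equation}
Therefore Lemma \ref{BAL} gives
\begin{equation}
\label{E1}
\QQ(T)+\frac1{2q}\|v(T)\|_{L^q}^q+\omega Y+\alpha Z\preceq\kappa X.
\end{equation}
The aim of the first two steps is to show that, if $\omega>\Theta$, then
\begin{equation}
\label{GOAL}
\DD+Z+\|v(T)\|_{L^q}^q\preceq0.
\end{equation}

\smallskip\noindent
{\it Step 1: the case $c_p\kappa<\alpha b$.}
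Since $q>2$, we have $C_\tau\int_0^T\|v\|^2\preceq0$. So \eqref{SLOW1}, \eqref{FF0} and Lemma \ref{CP} yield
$$\frac\gamma2\|u(T)\|_1^2+bX\preceq c_pZ.$$
Choose $\vartheta>0$ with $\vartheta b>\kappa$ and $\vartheta c_p<\alpha$, and add $\vartheta$ times this inequality to \eqref{E1}.
The quadratic form
\begin{equation}
\label{FORM}
\frac b2\|v\|_1^2+\gamma\l u,v\r_1+\frac{(\alpha+\vartheta)\gamma}2\|u\|_1^2
\end{equation}
is positive definite, because $(\alpha+\vartheta)b>\gamma$. Thus \eqref{GOAL} holds as soon as $\omega>0$.

\smallskip\noindent
{\it Step 2: the general case.}
Let $\eps\in(0,1)$, to be chosen later. Take $K$ from Lemma \ref{KEY} and set $L=K^2/\eps^2$.
In this step, $c$ denotes constants depending only on $\beta$ and $p$. For $u\in H^1$, define
$$\Gamma(u)=\max_{y\in H^1}\Big\{-\gamma\l u,y\r_1-\frac L2\|y\|_1^2-\frac1q\|y\|_{L^q}^q\Big\}\leq\frac{\gamma^2}{2L}\|u\|_1^2.$$
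Let $y$ be the step function equal on $I_i$ to the maximizer $y_i$ for $u(t_i)$. Then
$$\gamma Au^++LAy+f_0(y)=0.$$
Using $y_i$ as a competitor for $u(t_{i-1})$ and summing over $i$, we find
\begin{equation}
\label{GAM}
\Gamma(u(T))-\Gamma(u(0))\leq-\gamma\sum_i\l u(t_i)-u(t_{i-1}),y_i\r_1=-\gamma(y,\bar v)_T.
\end{equation}
Equation \eqref{SLOW} becomes
\begin{equation}
\label{SLOW2}
A(n-Ly)+\overline{f_0(v)}-f_0(y)=\ell_1,\qquad \ell_1=\overline{f_0(v)-f(v)}-\ell.
\end{equation}
By \eqref{NL}, \eqref{FF0} and the inequality $q'<2$,
\begin{equation}
\label{L1}
\int_0^T\|\ell_1\|_{L^{q'}}^{q'}\preceq0.
\end{equation}

We first test \eqref{SLOW2} with $y$. This gives
$$V:=L|y|_T^2+\int_0^T\|y\|_{L^q}^q=(n,y)_T+\int_0^T\l\overline{f_0(v)}-\ell_1,y\r.$$
Since $L\geq1$, the Young inequality, \eqref{NL} and \eqref{L1} imply
\begin{equation}
\label{V}
|n|_T^2+V\preceq c(X+Z).
\end{equation}

Next, let $\chi$ be the step function obtained by applying Lemma \ref{KEY} to $v$ and $y_i$ on each $I_i$.
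We test \eqref{SLOW2} with $\psi=\bar v-\chi$, obtaining
\begin{align*}
&(n,\bar v)_T-L(y,\bar v)_T\\
&\quad=(n,\chi)_T-L(y,\chi)_T-\int_0^T\l\overline{f_0(v)}-f_0(y),\psi\r+\int_0^T\l\ell_1,\psi\r.
\end{align*}
By \eqref{K1} and the choice of $L$,
\begin{align*}
(n,\chi)_T-L(y,\chi)_T&\leq K|n|_T\sqrt Y+\eps|n|_T\sqrt V+K\sqrt{LVY}\\
&\leq2\eps\big(|n|_T^2+V\big)+\frac{K^2L}\eps Y.
\end{align*}
By \eqref{K2}, \eqref{K3} and \eqref{L1}, the two integrals contribute a term $\preceq c\eps(Z+V)$.
Using \eqref{NL} and \eqref{GAM} on the left, and \eqref{V} on the right, we arrive at
\begin{equation}
\label{MAIN}
\frac L\gamma\Gamma(u(T))+bX\preceq c\eps(X+Z)+\frac{K^2L}\eps Y.
\end{equation}

Now fix $\eps$ so small that $c\eps\leq\min\{b/2,\alpha b/(4\gamma)\}$ and $\eps^{-2}\geq2b$, and define
$$\Theta=\frac{2\gamma K^2L}{b\eps}.$$
This number depends only on $\alpha,\beta,\gamma,\varrho,p$. Adding $2\gamma/b$ times \eqref{MAIN} to \eqref{E1}, and recalling that $\gamma-\kappa=\alpha b$, we get
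$$\QQ(T)+\frac{2L}b\Gamma(u(T))+\frac1{2q}\|v(T)\|_{L^q}^q+\alpha bX+(\omega-\Theta)Y+\frac\alpha2Z\preceq0.$$
Since $L\geq2b$, the competitor $\frac b{2L}v$ in the definition of $\Gamma$ shows that
$$\frac{2L}b\Gamma(u)+\gamma\l u,v\r_1\geq-\frac b4\|v\|_1^2-\frac1{4q}\|v\|_{L^q}^q.$$
This controls the only indefinite term of $\QQ(T)$, and \eqref{GOAL} follows.

\smallskip\noindent
{\it Step 3: conclusion.}
From \eqref{GOAL} and \eqref{KIN} we deduce that $\RR\preceq0$. Fixing $\tau$ small, we obtain
$$\RR\leq C(T+\E(0)).$$
By \eqref{HIS}, the same bound holds for $\int_0^T\|\eta^t\|_\M^2$.
By \eqref{UU} and the embedding $L^{q'}(\Omega)\subset H^{-1}$, it holds for $\int_0^T\|u\|_1^{q'}$ as well.
Set $\theta=q'/2<1$. Using \eqref{LOC} on intervals shorter than $1$, and the semigroup property, we conclude that
$$\E(t)+\int_s^t\E^\theta\leq C_0\big(1+t-s+\E(s)\big),\quad\forall t\geq s\geq0,$$
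for some $C_0\geq1$. Let $R_0=(2C_0)^{1/\theta}$. If $\E\geq R_0$ on $[s,t]$, this inequality forces
$$t-s\leq1+\E(s),\qquad \E(t)\leq2C_0(1+\E(s)).$$
Given $t$ with $\E(t)>R_0$, take the smallest such $s$. Either $\E(s)=R_0$ or $s=0$, and the latter requires $t\leq1+\E(0)$.
The theorem follows with $R=2C_0(1+R_0)$.
\end{proof}

\section{The Global Attractor}

\noindent
The global attractor is the compact set $\mathfrak A\subset\H$ that satisfies $S(t)\mathfrak A=\mathfrak A$ for all $t\geq0$
and attracts bounded sets uniformly.

\begin{theorem}
\label{ATTR}
Under the assumptions of Theorem \ref{DISS}, the semigroup $S(t)$ has a global attractor of finite fractal dimension.
\end{theorem}

For $p=3$ the map $f:H^1\to H$ is not compact. We compensate with the Strichartz estimate of \cite{BLP}:
on a smooth bounded domain of $\R^3$, the $L^5(0,1;L^{10}(\Omega))$-norm of a solution to the free wave equation with Dirichlet conditions
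is controlled by the $H^1\times H$-norm of its data. The estimate applies to $\sigma$, and the next lemma transfers it to $v$.

\begin{lemma}
\label{STR}
Let $\varrho<\beta$, and let $U$ be a solution to \eqref{MGT} with $\sup_{t\geq0}\|U(t)\|_\H\leq M$. Then $v=v^\sharp+v^\flat$, where
$$\sup_{t\geq0}\int_t^{t+1}\|v^\sharp\|_{L^{10}}^5\leq C_M,\qquad \int_0^\infty\|v^\flat\|_1^2\leq C\big(\|u_0\|_1^2+\|\eta_0\|_\M^2\big).$$
\end{lemma}

\begin{proof}
The right-hand side of \eqref{WAVE} is bounded in $L^1(t,t+1;H^1\times H)$, uniformly in $t$.
By the Duhamel formula, $\sigma$ is bounded in $L^5(t,t+1;L^{10}(\Omega))$, uniformly in $t$.

Let $r$ solve the scalar equation
$$\beta r'+(\gamma-g(0))r+\mu*r=0,\qquad r(0)=1/\beta.$$
Its characteristic function is $\beta z+\gamma-g(0)+\hat\mu(z)=zN(z)$. It has no zeros with $\Re z\geq0$,
because it equals $\gamma$ at the origin, and $\Re N(z)\geq b$ elsewhere in that half-plane.
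By the Paley-Wiener theorem for integrodifferential equations \cite[Chapter 3]{GLS}, this implies $r,r'\in L^1(\R^+)$. In particular, $r\in L^2(\R^+)$.

Since $\hat\sigma=N\hat v+\gamma u_0/z-\hat\xi_g$ and $1/N=z\hat r$, we have $v=v^\sharp+v^\flat$ with
$$v^\sharp=\frac\sigma\beta+r'*\sigma,\qquad v^\flat=\frac{\xi_g}\beta+r'*\xi_g-\gamma ru_0.$$
The two bounds follow from the Minkowski inequality and \eqref{XI}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ATTR}]
Let $\B$ be the closure of $\bigcup_{t\geq0}S(t)\{\E\leq R\}$. By Theorem \ref{DISS}, it is bounded, absorbing and positively invariant.
Let $U=U_1-U_2$ be the difference of two solutions starting in $\B$.
It solves \eqref{LIN} with $\varphi=f(v_1)-f(v_2)$, and $\|\varphi\|\leq C\|v\|_1$. We claim that
\begin{equation}
\label{DIFF}
\|U(t)\|_\H^2+\int_s^t\|U\|_\H^2\leq C\|U(s)\|_\H^2+C\int_s^t\big[\|v\|^2+\|\varphi\|\|\partial_t v\|\big]
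\end{equation}
for all $t\geq s\geq0$. If $t-s\leq1$, this follows from Theorem \ref{WP}. Otherwise we may assume $s=0$ and $t=T\geq1$.
Add $\vartheta=\gamma/b$ times \eqref{SLOW1} to the inequality of Lemma \ref{BAL}.
We have $\omega>0$ and $\vartheta b>\kappa$, so that \eqref{FORM} is positive definite. Taking \eqref{KIN} into account, we obtain
$$\NN\preceq C_\tau\int_0^T\|v\|^2+C\int_0^T\big[\|\varphi\|\|\partial_t v\|+\|\varphi\|\|v\|+\|\bar\varphi\|\|\bar v\|\big],$$
in the sense of Section \ref{SF}. The last two terms contribute at most $\tau\NN+C_\tau\int_0^T\|v\|^2$.
Fixing $\tau$ small, and then using \eqref{HIS} and \eqref{UU}, we get \eqref{DIFF}.

By \eqref{F}, $|\varphi|\leq C(1+v_1^2+v_2^2)|v|$. We decompose $v_1$ and $v_2$ by Lemma \ref{STR}. The H\"older inequality gives
$$\|\varphi\|\leq a(t)\|v\|_{L^{10/3}}+h(t)\|v\|_1,$$
where $a=C(1+\sum_i\|v_i^\sharp\|_{L^{10}}^2)$ and $h=C\sum_i\|v_i^\flat\|_1^2$.
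Thus $\int_0^Ta^2\leq CT$ for $T\geq1$, and $\int_0^\infty h\leq C$. Let
$$\mathsf m_T=\max_{t\in[0,T]}\|v(t)\|_{L^{10/3}}.$$
Inserting the bound for $\varphi$ into \eqref{DIFF}, and applying the Young inequality and the Gronwall lemma, we find
$$\|U(t)\|_\H^2+\int_s^t\|U\|_\H^2\leq C\|U(s)\|_\H^2+CT\mathsf m_T^2,\qquad 0\leq s\leq t\leq T,$$
with $C$ independent of $T$. We take $t=T$, integrate in $s\in[0,T]$, and use the inequality once more with $s=0$. This yields
$T\|U(T)\|_\H^2\leq C\|U(0)\|_\H^2+CT^2\mathsf m_T^2$. So we can fix $T$ such that
\begin{equation}
\label{SQ}
\|U(T)\|_\H\leq\frac14\|U(0)\|_\H+C_*\mathsf m_T.
\end{equation}

The rest is a covering argument. The map $U_0\mapsto v$ is Lipschitz from $\B$ into $\C([0,T],H^1)\cap\C^1([0,T],H)$,
and this space is compactly embedded into $\C([0,T],L^{10/3}(\Omega))$.
Hence there is an integer $J_*$, independent of $r$, such that every subset of $\B$ of diameter at most $r$ splits into $J_*$ pieces
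on each of which $C_*\mathsf m_T\leq r/4$. By \eqref{SQ}, their images under $S(T)$ have diameter at most $r/2$.
By induction, $S(jT)\B$ is covered by $J_*^j$ sets of diameter at most $2^{-j}\,{\rm diam}\,\B$.

In particular, the Kuratowski measure of noncompactness of $S(t)\B$ tends to zero. Therefore
$\mathfrak A=\bigcap_{t\geq0}\overline{S(t)\B}$, the bar now denoting closure, is the global attractor (see \cite{HALE}).
Since $\mathfrak A\subset S(jT)\B$ for every $j$, its fractal dimension is at most $\log_2J_*$.
\end{proof}

\section{Lack of Dissipativity}

\noindent
We show that neither the restriction on $\varrho$ nor the one on $g(0)$ can be dropped.

\begin{theorem}
\label{NO}
The semigroup $S(t)$ has no bounded absorbing set in either of the following cases:
\begin{itemize}
\item[(i)] $N(z_0)<0$ for some $z_0>0$;
\item[(ii)] $\varrho<\beta$ and $g(0)<\gamma-\alpha\beta$.
\end{itemize}
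\end{theorem}

\begin{remark}
Case (ii) includes the supercritical equation without memory. So in the supercritical regime the nonlinearity alone does not produce an attractor.
\end{remark}

The proof uses the characteristic function of the linear equation,
$$\P_\lambda(z)=z^2+\alpha z+\lambda N(z).$$

\begin{proof}[Proof of Theorem \ref{NO}]
Suppose that a bounded absorbing set exists. By \eqref{LOC}, the solutions starting in the unit ball of $\H$ are then uniformly bounded for $t\geq0$.
Consider one of them with $v_0=0$ and $\eta_0=0$. We take the product of \eqref{MGT} with $e_j$ and apply the Laplace transform.
At any root $z_j$ of $\P_{\lambda_j}$ with $\Re z_j>0$, we get
\begin{equation}
\label{LAP}
\l w_0,e_j\r-\frac{\gamma\lambda_j}{z_j}\l u_0,e_j\r=\int_0^\infty\e^{-z_jt}\l f(v(t)),e_j\r\d t.
\end{equation}

In case (i), $\P_{\lambda_j}(z_0)<0$ for large $j$, so that there is a real root $z_j>z_0$.
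Choose $u_0=e_j/\sqrt{\lambda_j}$ and $w_0=0$. Then \eqref{LAP} gives $\gamma\sqrt{\lambda_j}\leq\sup_t\|f(v(t))\|\leq C$, which is false for large $j$.

In case (ii), we write $N(z)=\beta+(\gamma-g(0)+\hat\mu(z))/z$. By the Riemann-Lebesgue lemma,
$$\lim_{\lambda\to\infty}\frac{\P_\lambda(\i\sqrt{\beta\lambda}+\zeta)}{2\i\sqrt{\beta\lambda}}=\zeta+\frac\omega{2\beta},$$
locally uniformly for $\Re\zeta>0$. The Hurwitz theorem provides roots $z_j$ with $\Re z_j\to-\omega/(2\beta)>0$.
Choose $u_0=0$ and $w_0=e_j$. Then $v^\flat=0$ in Lemma \ref{STR}.
For $M\geq1$, let $v_M=\max\{-M,\min\{v,M\}\}$. By \eqref{F},
$$\|f(v)-f(v_M)\|\leq CM^{-2}\|v\|_{L^{10}}^5$$
and
$$|\l f(v_M),e_j\r|\leq\lambda_j^{-1/2}\|f(v_M)\|_1\leq CM^2\lambda_j^{-1/2}.$$
Hence \eqref{LAP} gives $1\leq C(M^{-2}+M^2\lambda_j^{-1/2})$. Letting $j\to\infty$ and then $M\to\infty$, we reach a contradiction.
\end{proof}

\section{The Case of Concentrated Kernels}

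\noindent
Fix a kernel $g$ of mass $\varrho>0$. For $\delta\geq1$, let $S_\delta(t)$ be the semigroup associated with the kernel
$$g_\delta(s)=\delta g(\delta s),$$
which has the same mass. The choice $g(s)=\varrho\e^{-s}$ gives the kernels of \cite{DLP2}.

\begin{theorem}
\label{CONC}
Let $\alpha,\beta,\gamma>0$ be arbitrary. The following hold for all sufficiently large $\delta$.
\begin{itemize}
\item[(i)] If $\varrho<\beta$, then $S_\delta(t)$ has a global attractor $\mathfrak A_\delta$ of finite fractal dimension.
\item[(ii)] If $\varrho>\beta$, then $S_\delta(t)$ has no bounded absorbing set.
\item[(iii)] If $\beta-\gamma/\alpha<\varrho<\beta$ and $f'(0)=0$, then the Hausdorff dimension of $\mathfrak A_\delta$ is at least
$c\delta^{3/2}$, with $c>0$ independent of $\delta$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $g_\delta(0)\to\infty$, while $\Theta$ does not depend on $\delta$, point (i) follows from Theorem \ref{ATTR}.
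If $\varrho>\beta$, fix $z_0>\gamma/(\varrho-\beta)$. As $\delta\to\infty$, we have $N(z_0)\to\beta+\gamma/z_0-\varrho<0$.
So point (ii) follows from Theorem \ref{NO}.

We turn to (iii), where $b>0$ and $\kappa>0$. For $\Re z\geq0$, we have $|\hat g_\delta(z)-\varrho|\leq C|z|/\delta$. Consequently, for large $\lambda$,
$$\frac{\P_\lambda(\i\sqrt{b\lambda}+\zeta)}{2\i\sqrt{b\lambda}}=\zeta-\frac\kappa{2b}+O(\lambda^{-1/2})+O(\lambda/\delta),$$
uniformly on the disk $|\zeta-\kappa/(2b)|\leq\kappa/(4b)$. By the Rouch\'e theorem, there are $\Lambda,c_0>0$, independent of $\delta$,
such that $\P_\lambda$ has a root with positive real part whenever $\Lambda\leq\lambda\leq c_0\delta$.
By the Weyl law, this interval contains at least $c\delta^{3/2}$ eigenvalues $\lambda_j$.
For each of them, the root $z_j$ gives a complex solution to the linear equation ($f=0$), namely
$$v(t)=\e^{z_jt}e_j,\qquad u(t)=v(t)/z_j,\qquad t\in\R.$$

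Fix $\delta$ large. The proof of \eqref{SQ} applies to the linear equation, with $\varphi=0$. Let $T$ be the corresponding time, and
$\mathbb L$ the linear solution operator at time $T$. By \eqref{SQ}, $\mathbb L$ reduces the Kuratowski measure by a factor of at least $4$.
By Nussbaum's formula \cite{NUS}, its essential spectral radius is less than $1$.
So the spectrum of $\mathbb L$ outside the closed unit disk consists of finitely many eigenvalues of finite multiplicity.
The solutions above show that the corresponding spectral subspace $\H_+$ has dimension at least $c\delta^{3/2}$.

Since $f'(0)=0$, we have $|f'(s)|\leq\eps+C_\eps s^2$ for every $\eps>0$. Thus the Lipschitz constant of $f:H^1\to H$ on a ball about zero
tends to zero with the radius. By the variation-of-constants formula, the same is true of $S_\delta(T)-\mathbb L$.
The strong unstable manifold theorem \cite[Section 5]{HPS} then provides a Lipschitz graph over a neighborhood of zero in $\H_+$,
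whose points have backward orbits under $S_\delta(T)$ converging to zero.
A point with a bounded backward orbit belongs to the attractor. Hence $\mathfrak A_\delta$ contains this graph, and (iii) follows.
\end{proof}

\begin{remark}
The origin is the only stationary point of \eqref{MGT}. A gradient system with one stationary point has a trivial attractor.
So in case (iii) the equation has no strict Lyapunov functional, and every nonzero point of $\mathfrak A_\delta$ lies on a nonstationary bounded complete trajectory.
\end{remark}

\end{document}
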